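\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\LP}{\operatorname{LP}}
\newcommand{\RP}{\operatorname{RP}}

\begin{document}

\title[Equivalence in Baer $*$-rings]{Equivalence in Baer $*$-rings: Additivity, comparability, and the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that equivalence of projections in a Baer $*$-ring need not be additive, answering a question raised by Berberian in 1972. Additivity can fail for a sequence of projections lying in orthogonal direct summands, and it can fail in a factor of type $\mathrm{II}_1$.

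We also decide the converses of the classical implications between the comparability axioms. We prove that partial comparability implies generalized comparability in every Baer $*$-ring. Generalized comparability does not imply the parallelogram law: there is a Baer $*$-factor of type $\mathrm{II}_1$ in which any two projections are comparable, but whose projection lattice is not modular. Finally, the parallelogram law implies that the left and right projections of each element are equivalent, provided there is no summand of type $\mathrm{I}_2$, and this proviso cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Baer $*$-ring} is a ring $A$ with involution in which the right annihilator of each subset is generated by a projection (a self-adjoint idempotent). These rings were introduced by Kaplansky as an algebraic setting for the Murray--von Neumann theory of projections (see \cite{Kap68,Ber72}). The projections of $A$ form a complete lattice. Two projections $e,f$ are \emph{equivalent}, written $e\sim f$, if $e=w^*w$ and $f=ww^*$ for some $w\in A$, and we write $e\precsim f$ if $e$ is equivalent to a subprojection of $f$.

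Most arguments about projections proceed by exhaustion, and so require that equivalences can be put together. Equivalence in $A$ is called \emph{additive} if for any two orthogonal families of projections $(e_i)_{i\in I}$ and $(f_i)_{i\in I}$,
\[
e_i\sim f_i \text{ for each } i\in I \quad\text{implies}\quad \bigvee_{i\in I}e_i\sim\bigvee_{i\in I}f_i .
\]
This holds in von Neumann algebras and in $AW^*$-algebras. In an arbitrary Baer $*$-ring the implication is true when $I$ is finite, and by a theorem of Kaplansky, when the two suprema are orthogonal. Berberian \cite[\S11]{Ber72} asked whether it is always true.

The known positive answers depend on further axioms. We recall the four standard ones, writing $\LP(x)$ and $\RP(x)$ for the left and right projections of $x\in A$.
\begin{enumerate}
\item[(PC)] \emph{Partial comparability}: if $e,f$ are projections with $eAf\ne0$, then $e$ and $f$ have equivalent nonzero subprojections.
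\item[(GC)] \emph{Generalized comparability}: for all projections $e,f$ there is a central projection $h$ with $he\precsim hf$ and $(1-h)f\precsim(1-h)e$.
\item[(P)] \emph{Parallelogram law}: $e-(e\wedge f)\sim(e\vee f)-f$ for all projections $e,f$.
\item[(LR)] $\LP(x)\sim\RP(x)$ for each $x\in A$.
\end{enumerate}
The last axiom is usually denoted by $\LP\sim\RP$. For Baer $*$-rings we have
\[
\mathrm{(LR)}\Longrightarrow\mathrm{(P)}\Longrightarrow\mathrm{(GC)}\Longrightarrow\mathrm{(PC)},
\]
and (GC) implies additivity \cite[\S20]{Ber72}. The outer implications are elementary, and the middle one is a theorem of Maeda and Holland \cite{MH76}. In \cite[\S\S14, 20]{Ber72}, (GC) is derived from (PC) with the help of either (P) or additivity. Maeda \cite{Mae75} obtained (P) from Kaplansky's square root axiom, and Handelman \cite{Han78} showed that (LR) has strong consequences for matrix rings over finite Baer $*$-rings. Additivity and the comparability axioms continue to appear as hypotheses in later treatments of dimension theory \cite{Ber88,Vas12}. As far as we know, neither Berberian's question nor the converse of any of the three implications has been decided in general.

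In this article we decide all four. We answer Berberian's question in the negative, even for sequences of projections in a factor of type $\mathrm{II}_1$. We prove that (PC) implies (GC), and hence additivity, with no further hypothesis. We show that (GC) does not imply (P), again even for factors of type $\mathrm{II}_1$. Finally, we prove that (P) implies (LR) in the absence of a summand of type $\mathrm{I}_2$, and we give a counterexample of type $\mathrm{I}_2$.

The first two results come from the same observation. A $*$-subring of a Baer $*$-ring that contains all the projections is again a Baer $*$-ring. In particular, a Baer $*$-ring can be much smaller than the product of its summands over a partition of unity, although the two rings have the same projections. Whether equivalences that are given summand by summand can be glued therefore depends on which elements can be expressed in terms of projections. Under (PC), and away from the abelian summand, the smaller ring contains every unitary of the larger one. In general there is an obstruction, which we detect by means of valuations on a rational function field in two variables.

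We proceed in the following order. Section~2 collects the known results that we use and draws three consequences from an identity for graph projections. In Section~3 we construct a Baer $*$-ring in which equivalence is not additive, and in Section~4 we construct such a ring that is a factor of type $\mathrm{II}_1$. In Section~5 we prove that (PC) implies (GC), and in Section~6 we derive (LR) from (P). Section~7 shows that certain rings of noncommutative power series are Baer $*$-rings, and uses them to separate (GC), (P), and (LR).

\section{Graph projections}

In this section $A$ is an arbitrary Baer $*$-ring. All rings have an identity, which is shared by their subrings. The elementary facts in the following list can be found in \cite[\S\S1--6]{Ber72}.

\begin{notation}\label{notation}
\begin{enumerate}
\item[]
\item For $x\in A$, $\RP(x)$ is the unique projection such that $xy=0$ iff $\RP(x)y=0$, and $\LP(x)=\RP(x^*)$. Thus, $\RP(xy)=\RP(\RP(x)y)$ and $\LP(xy)=\LP(x\LP(y))$. The involution is \emph{proper}; that is, $x^*x=0$ implies $x=0$.
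\item For projections $e_i$, we have $(\bigvee e_i)x=0$ iff $e_ix=0$ for each $i$. Also,
\[
(e\vee f)-f=\RP(e(1-f)),\qquad e-(e\wedge f)=\LP(e(1-f)).
\]
Therefore, (P) holds iff $\LP(ef)\sim\RP(ef)$ for all projections $e,f$.
\item If $e$ is a projection, then $eAe$ is a Baer $*$-ring. A \emph{summand} of $A$ is a ring $hA$ with $h$ a central projection. Suprema of central projections are central, and so is the projection generating the right annihilator of a right ideal. Hence, $eAf=0$ iff there is a central projection $h$ with $he=0$ and $hf=f$.
\item $A$ is a \emph{factor} if its only central projections are $0$ and $1$, and is \emph{finite} if $w^*w=1$ implies $ww^*=1$. A projection $e$ is \emph{abelian} if each projection of $eAe$ is central in $eAe$; equivalently, if $pA(e-p)=0$ for each projection $p\le e$.
\item A nonzero $A$ is of \emph{type $\mathrm{I}_n$} if $1$ is the sum of $n$ orthogonal equivalent abelian projections, and of \emph{type $\mathrm{II}_1$} if it is finite and has no nonzero abelian projection.
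\end{enumerate}
\end{notation}

We need three less elementary results from the literature.

\begin{theorem}\label{known}
\begin{enumerate}
\item[]
\item \cite[\S11]{Ber72} Let $(e_i)$ and $(f_i)$ be orthogonal families of projections with suprema $e$ and $f$. If $e_i\sim f_i$ for each $i$ and $ef=0$, then $e\sim f$.
\item \cite[\S12]{Ber72} If $e\precsim f$ and $f\precsim e$, then $e\sim f$.
\item \cite[\S20]{Ber72} If $A$ satisfies \textup{(GC)}, then equivalence in $A$ is additive.
\end{enumerate}
\end{theorem}

\begin{remark}\label{sources}
We will recognize Baer $*$-rings in the following two ways.
\begin{enumerate}
\item A product of Baer $*$-rings is a Baer $*$-ring. If $B$ is a $*$-subring of $A$ containing all projections of $A$, then $B$ is a Baer $*$-ring with the same projection lattice, because $B\cap gA=gB$ for each projection $g$.
\item A von Neumann regular, right self-injective ring with a proper involution is a Baer $*$-ring. Indeed, its right annihilators are generated by idempotents \cite[\S7]{Lam99}, and in a regular ring with a proper involution each principal right ideal is generated by a projection \cite[\S51]{Ber72}.
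\end{enumerate}
\end{remark}

If $p,q$ are orthogonal projections and $z\in qAp$, then $\LP(p+z)$ plays the role of the projection onto the graph of $z$. The use of such projections is classical; for partial isometries it underlies Kaplansky's proof of Theorem~\ref{known}(1).

\begin{lemma}\label{graph}
Let $p,q$ be orthogonal projections, let $z\in qAp$, and set $g=\LP(p+z)$. Then
\[
qg=zg\qquad\text{and}\qquad g(p+z^*z)=p+z.
\]
\end{lemma}

\begin{proof}
Since $qp=0$, $qz=z=zp$, and $z^2=0$, we have $(q-z)(p+z)=0$. Therefore, $(q-z)g=0$, which is the first identity. Taking adjoints gives $gq=gz^*$, so $gz=gqz=gz^*z$. Thus, $p+z=g(p+z)=g(p+z^*z)$.
\end{proof}

\begin{proposition}\label{consequences}
Let $p,q$ be orthogonal projections of $A$ and let $z\in qAp$.
\begin{enumerate}
\item If a subring of $A$ contains $z^*z$ and all projections of $A$, then it contains $z$.
\item If $p$ commutes with each projection of $A$, then $p$ is central.
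\item If $A$ satisfies \textup{(P)}, then $\LP(z)\sim\RP(z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) With $g$ as in Lemma~\ref{graph}, we have $z=g(p+z^*z)-p$.

(2) Let $y\in(1-p)Ap$ and $g=\LP(p+y)$. Since $g$ commutes with $p$ and $y^*y\in pAp$, Lemma~\ref{graph} yields $y=(1-p)g(p+y^*y)=0$. So $(1-p)Ap=0$, and by taking adjoints, $pA(1-p)=0$. Thus, $p$ is central.

(3) We may assume that $p=\RP(z)$ and $q=\LP(z)$. Set $g=\LP(p+z)$. Then $\LP(pg)=\LP(p(p+z))=p$ and $\LP(qg)=\LP(q(p+z))=q$. By Lemma~\ref{graph}, $\RP(qg)=\RP(zg)=\RP(pg)$. Applying (P) in the form given in Notation~\ref{notation}(2), we obtain $p\sim\RP(pg)=\RP(qg)\sim q$.
\end{proof}

\section{Failure of additivity}

In this section we construct a Baer $*$-ring $R$ with two equivalent projections that are not equivalent in the subring generated by all projections of $R$. A counterexample to additivity is then obtained as a ring of sequences in $R$. The following notation remains in force through Section~4.

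\begin{notation}\label{R}
Choose a real number $\sigma$ and a purely imaginary number $\delta$ that are algebraically independent over $\mathbb Q$ and satisfy $|\sigma+\delta|<1$. Set
\[
F=\mathbb Q(\sigma,\delta),\qquad \zeta=\sigma+\delta,\qquad d=1-\zeta\bar\zeta=1-\sigma^2+\delta^2,\qquad \rho=\sqrt d .
\]
Let
\[
R=\left\{\begin{pmatrix}a&b\rho\\ c\rho&a'\end{pmatrix}:a,a',b,c\in F\right\},\qquad w=\begin{pmatrix}\zeta&0\\ \rho&0\end{pmatrix},
\]
and set $e=w^*w$ and $f=ww^*$, where $*$ is the conjugate transpose. We denote by $R^\circ$ the subring of $R$ generated by the projections of $R$.
\end{notation}

The field $F$ is closed under complex conjugation, so $R$ is a $*$-subring of $M_2(\mathbb C)$. It is obtained from $M_2(F)$ by conjugating with $\operatorname{diag}(1,\rho)$, so it is a Baer $*$-ring by Remark~\ref{sources}(2). Clearly $R^\circ$ is a $*$-subring, $e=\operatorname{diag}(1,0)$, and $e\sim f$ in $R$.

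\begin{definition}
We call a valuation $v:F\to\mathbb Z\cup\{\infty\}$ \emph{admissible} if $v(d)$ is odd and $v(\bar a)=v(a)$ for each $a\in F$. We do not require $v$ to be onto. Set $\mathfrak m_v=\{a\in F:v(a)>0\}$.
\end{definition}

\begin{lemma}\label{residue}
If $v$ is admissible, then the diagonal entries of each element of $R^\circ$ belong to $\mathbb Z+\mathfrak m_v$.
\end{lemma}

\begin{proof}
Let $T$ be the set of matrices in $R$, written as in Notation~\ref{R}, such that
\[
a,a'\in\mathbb Z+\mathfrak m_v,\qquad 2v(b)+v(d)>0,\qquad 2v(c)+v(d)>0.
\]
If $b,c\in F$ satisfy the last two inequalities, then $(b\rho)(c\rho)=bcd\in\mathfrak m_v$. From this it follows that $T$ is a subring of $R$, so it suffices to show that $T$ contains each projection of $R$.

A projection other than $0$ and $1$ has trace $1$ and determinant $0$, and so has the form
\[
\begin{pmatrix}a&b\rho\\ \bar b\rho&1-a\end{pmatrix}\qquad\text{with}\qquad a(1-a)=b\bar bd.
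\]
If $b=0$, then $a\in\{0,1\}$ and we are done. Otherwise $v(a)+v(1-a)=2v(b)+v(d)$ is an odd integer. If one of $v(a)$ and $v(1-a)$ were negative, then the two would be equal and their sum would be even. Therefore, both are nonnegative and their sum is positive. Thus, $2v(b)+v(d)>0$, and one of $a,1-a$ lies in $\mathfrak m_v$. Since $v(\bar b)=v(b)$, the projection belongs to $T$.
\end{proof}

The next lemma shows that these congruences cannot all be satisfied by an element having the same absolute value as $\zeta$. Its proof compares the two points at which the conic $d=0$ meets the line $\delta=0$.

\begin{lemma}\label{parity}
If $y\in F$ and $y\bar y=\zeta\bar\zeta$, then $y\notin\mathbb Z+\mathfrak m_v$ for some admissible valuation $v$.
\end{lemma}

\begin{proof}
Suppose that $y\in\mathbb Z+\mathfrak m_v$ for each admissible $v$. The element $d$ is irreducible in the polynomial ring $\mathbb Q[\sigma,\delta]$, and the $d$-adic valuation $v_d$ is admissible. So $y$, and hence $\bar y$, is congruent modulo $\mathfrak m_{v_d}$ to an integer. As $y\bar y=1-d$, this integer is $\pm1$. Replacing $y$ by $-y$ if necessary, we may assume that $v_d(y-1)>0$.

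Set $c=y/\zeta$. Since $c\bar c=1$, we can write $c=\bar a/a$, taking $a=1+\bar c$ if $c\ne-1$ and $a=\delta$ otherwise. Multiplying $a$ by a nonzero element of $F$ fixed by conjugation, we may assume that $a\in\mathbb Q[\sigma,\delta]$ and that $d$ does not divide $a$. We then have
\begin{equation}\label{divides}
y=\zeta\bar a/a\qquad\text{and}\qquad d\mid\zeta\bar a-a .
\end{equation}

For $s\in\{1,-1\}$, define a homomorphism $\iota_s:\mathbb Q[\sigma,\delta]\to\mathbb Q[[X,Y]]$ by
\[
\iota_s(\sigma)=s(1-X+Y^2)^{1/2},\qquad \iota_s(\delta)=Y,
\]
where the square root has constant term $1$. Then $\iota_s(d)=X$, the constant term of $\iota_s(\zeta)$ is $s$, and $\iota_s$ transforms conjugation into the substitution $Y\mapsto-Y$. The image of $\iota_s$ contains the algebraically independent elements $X,Y$, so $\iota_s$ is injective. The preimage of the ideal $(X)$ is a prime ideal containing $d$. It is not maximal, because the class of $\delta$ in the quotient is transcendental over $\mathbb Q$. Therefore, it is $(d)$. In the same way, the preimage of $(Y)$ is $(\delta)$.

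Write $\iota_s(a)=\sum a_{ij}X^iY^j$. Since $d\nmid a$, there is a least $j_s$ with $a_{0j_s}\ne0$. By (\ref{divides}), the coefficient of $Y^{j_s}$ in $\iota_s(\zeta\bar a-a)$ vanishes. This coefficient is $(s(-1)^{j_s}-1)a_{0j_s}$, so
\[
(-1)^{j_s}=s .
\]
On the other hand, the least $m$ such that $a_{im}\ne0$ for some $i$ is the exponent of the largest power of $\delta$ dividing $a$, and so does not depend on $s$. Consequently, we can fix $s$ so that $j_s-m$ is odd.

Consider the Newton polygon of $\iota_s(a)$, the convex hull of the union of the quadrants $(i,j)+\mathbb R_{\ge0}^2$ with $a_{ij}\ne0$. Its compact edges form a path from $(0,j_s)$ to a vertex with second coordinate $m$. So one of these edges has endpoints $(i,j)$ and $(i',j')$ for which $\lambda=j-j'$ and $\mu=i'-i$ are positive and $\lambda$ is odd. Give $X$ weight $\lambda$ and $Y$ weight $\mu$. For $0\ne b\in\mathbb Q[\sigma,\delta]$, let $v(b)$ be the least weight of a monomial occurring in $\iota_s(b)$. Then $v$ extends to a valuation of $F$. It is invariant under conjugation and $v(d)=\lambda$, so it is admissible. Both $X^iY^j$ and $X^{i'}Y^{j'}$ occur in $\iota_s(a)$ and have weight $v(a)$.

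By assumption, $v(y-n)>0$ for some $n\in\mathbb Z$, so $v(\zeta\bar a-na)>v(a)$. Therefore, the coefficients of these two monomials in $\iota_s(\zeta\bar a-na)$ vanish; that is,
\[
\big(s(-1)^j-n\big)a_{ij}=0=\big(s(-1)^{j'}-n\big)a_{i'j'} .
\]
This yields $(-1)^j=(-1)^{j'}$, which is impossible as $j-j'$ is odd.
\end{proof}

\begin{proposition}\label{not equivalent}
There is no $u\in R^\circ$ with $u^*u=e$ and $uu^*=f$.
\end{proposition}

\begin{proof}
Let $u\in R$ satisfy the two equations, and let $y$ be its upper left entry. The first equation shows that the second column of $u$ is zero, and then the second gives $y\bar y=\zeta\bar\zeta$. By Lemmas~\ref{residue} and~\ref{parity}, $u\notin R^\circ$.
\end{proof}

The ring of complex sequences that are eventually real is a familiar example of a Baer $*$-ring in which a given family of partial isometries may have no sum. Applied to the pair $R^\circ\subseteq R$, the same construction rules out every partial isometry between the two suprema.

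\begin{theorem}\label{nonadditive}
Let $A$ be the ring of sequences $(a_n)$ in $R$ such that $a_n\in R^\circ$ for all but finitely many $n$. Then $A$ is a finite Baer $*$-ring in which equivalence is not additive. In fact, there are projections $\mathbf e,\mathbf f$ and orthogonal central projections $h_n$ with supremum $1$ such that $h_n\mathbf e\sim h_n\mathbf f$ for each $n$, but $\mathbf e\not\sim\mathbf f$.
\end{theorem}

\begin{proof}
The product $R^{\mathbb N}$ is a finite Baer $*$-ring, and $A$ is a $*$-subring containing all its projections. By Remark~\ref{sources}(1), $A$ is a Baer $*$-ring, and it is clearly finite. Let $\mathbf e,\mathbf f$ be the constant sequences with values $e,f$, and let $h_n$ have $1$ in the $n$th place and $0$ elsewhere. Then $\mathbf e=\bigvee h_n\mathbf e$ and $\mathbf f=\bigvee h_n\mathbf f$. The sequence with $w$ in the $n$th place and $0$ elsewhere shows that $h_n\mathbf e\sim h_n\mathbf f$. If $(u_n)\in A$ implemented $\mathbf e\sim\mathbf f$, then for large $n$ the element $u_n$ would contradict Proposition~\ref{not equivalent}.
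\end{proof}

\section{Failure of additivity in a factor}

The ring of Theorem~\ref{nonadditive} has many central projections and many minimal projections. In this section we show that neither is responsible for the failure of additivity. We replace $R^{\mathbb N}$ by the rank completion of a tower of matrix rings. This completion goes back to von Neumann; for rings with involution see \cite{AM84}. The tower is chosen so that reduction at a valuation takes projections to block diagonal matrices. The device that makes this happen, a hermitian form whose coefficients have distinct values modulo squares, is the one used in Keller's orthomodular space \cite{Kel80}.

Let $K=F(\rho)$, and choose positive reals $\tau_1,\tau_2,\dots$ that are algebraically independent over $K$. Set
\[
\Omega=K(\tau_1,\tau_2,\dots),\qquad L=F(\tau_1^2,\tau_2^2,\dots),
\]
and define $R_L$ in the same way as $R$, with $L$ in place of $F$. For $\alpha\in\{0,1\}^k$, write $\tau^\alpha=\tau_1^{\alpha_1}\cdots\tau_k^{\alpha_k}$. Let $V_k$ be the set of block matrices
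\[
(a_{\alpha\beta})_{\alpha,\beta\in\{0,1\}^k}\qquad\text{with}\qquad a_{\alpha\beta}\in\tau^\alpha\tau^\beta R_L .
\]
Then $V_k$ is a $*$-subring of $M_{2^{k+1}}(\Omega)$, and is conjugate to $M_{2^{k+1}}(L)$ by a diagonal matrix. We embed $V_k$ in $V_{k+1}$ by putting the block $a_{\alpha\beta}$ in the positions $(\alpha0,\beta0)$ and $(\alpha1,\beta1)$, and zeros in the remaining positions. In particular, $R\subseteq V_0$ sits in each $V_k$ as a ring of constant block diagonal matrices.

The union $V$ of the $V_k$ is a regular ring. Its only pseudo-rank function is the normalized rank $N$, given on $V_k$ by $N(a)=2^{-k-1}\operatorname{rank}(a)$. Let $U$ be the completion of $V$ in the metric $N(a-b)$. By \cite[Ch.~19]{Goo79}, the completion of a regular ring at an extremal pseudo-rank function is a simple, regular, right and left self-injective ring, and $N$ extends continuously to a rank function on it. The ring operations of $U$ are continuous, $N$ vanishes only at $0$ and is additive on orthogonal idempotents, and
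\[
N(a+b)\le N(a)+N(b),\qquad N(ab)\le\min\{N(a),N(b)\}.
\]
On $V$ we have $N(a^*)=N(a)=N(a^*a)$. So the involution extends to $U$, where these identities persist. In particular, it is proper, and $U$ is a Baer $*$-ring by Remark~\ref{sources}(2).

\begin{lemma}\label{U}
\begin{enumerate}
\item[]
\item Each projection of $U$ is a limit of projections of $V$.
\item Each $*$-subring $A$ of $U$ containing all projections of $U$ is a Baer $*$-factor of type $\mathrm{II}_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g\in U$ be a projection and let $a\in V_k$. Choose a projection $g'\in V_k$ with $g'V_k=aV_k$. Then $(1-g')g=(1-g')(g-a)$ and $(1-g)g'\in(1-g)(a-g)V_k$. Since $g-g'=(1-g')g-((1-g)g')^*$, we obtain $N(g-g')\le2N(g-a)$.

(2) By Remark~\ref{sources}(1), $A$ is a Baer $*$-ring. If $u^*u=1$, then $N(uu^*)=1$, so $N(1-uu^*)=0$. Thus, $A$ is finite. By Proposition~\ref{consequences}(2), a central projection of $A$ is central in the simple ring $U$, so $A$ is a factor.

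Suppose that $g$ is a nonzero abelian projection of $A$. Applying Proposition~\ref{consequences}(2) to the simple ring $gUg$, we see that $g$ has no subprojections other than $0$ and $g$. Choose $k$ with $2^{-k-1}<N(g)$, and a diagonal matrix unit $c\in V_k$ with $gc\ne0$. The projection generating $gcU$ is a nonzero subprojection of $g$ of rank at most $N(c)=2^{-k-1}$. This is a contradiction.
\end{proof}

\begin{lemma}\label{reduction}
For each $k$ there are a $*$-subring $W_k$ of $V_k$ and $*$-homomorphisms $\pi_\alpha:W_k\to R$, $\alpha\in\{0,1\}^k$, with the following properties.
\begin{enumerate}
\item $W_k$ contains each block diagonal matrix $a$ with blocks in $R$, and $\pi_\alpha(a)=a_{\alpha\alpha}$ for such $a$.
\item $W_k$ contains each projection of $V_k$.
\item If $a\in W_k$, then $\pi_\alpha(a)\ne0$ for at most $2^{k+1}N(a)$ indices $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
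Order the group $\Gamma=\bigoplus_{n\ge1}\mathbb Z$ lexicographically. Let $\nu$ be the valuation of $\Omega$ that assigns to a nonzero polynomial in the $\tau_n$ over $K$ the least exponent of its monomials. Let $O$ be the valuation ring and $\pi:O\to K$ the residue map. Conjugation preserves $K$ and fixes the $\tau_n$, so it preserves $O$ and commutes with $\pi$. Let $W_k$ consist of the elements of $V_k$ with entries in $O$, and apply $\pi$ to them entrywise.

We have $\nu(\rho)=0$, $\nu(L^\times)=2\Gamma$, and $\pi(O\cap L)=F$. Let $a\in W_k$. For $\alpha\ne\beta$, the nonzero entries of $a_{\alpha\beta}$ have values outside $2\Gamma$, hence positive values. Therefore, $\pi(a)$ is block diagonal, and its blocks $\pi_\alpha(a)$ lie in $R$. This defines the $*$-homomorphisms $\pi_\alpha$, and (1) is clear. A nonzero minor of $\pi(a)$ is the image of a nonzero minor of $a$, so $\operatorname{rank}\pi(a)\le\operatorname{rank}a$, which gives (3).

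To prove (2), let $g\in V_k$ be a projection, and suppose that the least value $\gamma$ of its entries is negative. Let $t$ be the Laurent monomial in the $\tau_n$ with $\nu(t)=-\gamma$. Then $tg$ has entries in $O$, and $b=\pi(tg)$ is a nonzero complex matrix. But $b^*b=\pi(t^2g)=\pi(t)b=0$, a contradiction.
\end{proof}

\begin{theorem}\label{factor}
There is a Baer $*$-factor of type $\mathrm{II}_1$ containing orthogonal sequences of projections $(e_n)$ and $(f_n)$ such that $e_n\sim f_n$ for each $n$, but $\bigvee e_n\not\sim\bigvee f_n$.
\end{theorem}

\begin{proof}
For $n\ge1$, let $p_n\in V_n$ be the block diagonal matrix whose only nonzero block is the identity at $\alpha=(0,\dots,0,1)$. The $p_n$ are orthogonal projections commuting with $R$, and $N(p_n)=2^{-n}$. Set
\[
w_n=wp_n,\qquad e_n=ep_n,\qquad f_n=fp_n .
\]
Let $A$ be the $*$-subring of $U$ generated by the $w_n$ and all projections of $U$. By Lemma~\ref{U}(2), $A$ is a Baer $*$-factor of type $\mathrm{II}_1$, and $w_n$ implements $e_n\sim f_n$ in $A$. For each $m$ we have
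\[
N\Big(e-\bigvee e_n\Big)\le N(e-e_1-\cdots-e_m)\le2^{-m}.
\]
Thus, $\bigvee e_n=e$, and likewise $\bigvee f_n=f$.

Suppose that $u\in A$ satisfies $u^*u=e$ and $uu^*=f$. For some $m$, we can write $u$ as a noncommutative polynomial with integer coefficients in $w_1,w_1^*,\dots,w_m,w_m^*$ and finitely many projections of $U$. By Lemma~\ref{U}(1), we can replace these projections by projections of some $V_k$, $k\ge m$, in such a way that the resulting element $u'$ satisfies
\[
N(u'^*u'-e)+N(u'u'^*-f)<2^{-m-1}.
\]
By Lemma~\ref{reduction}, $u'\in W_k$, and the pair of equations
\[
\pi_\alpha(u')^*\pi_\alpha(u')=e,\qquad \pi_\alpha(u')\pi_\alpha(u')^*=f
\]
fails for fewer than $2^{k-m}$ indices $\alpha$. So both equations hold for one of the $2^{k-m}$ indices $\alpha$ that begin with $m$ zeros. For this $\alpha$, we have $\pi_\alpha(w_n)=0$ for each $n\le m$. Since $\pi_\alpha$ takes projections to projections, $\pi_\alpha(u')\in R^\circ$. This contradicts Proposition~\ref{not equivalent}.
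\end{proof}

\section{Partial and generalized comparability}

We no longer use Notation~\ref{R}. Throughout this section $A$ is a Baer $*$-ring satisfying (PC); note that each summand of $A$ then satisfies (PC) as well. We call projections $e,f$ \emph{comparable} if there is a central projection $h$ with $he\precsim hf$ and $(1-h)f\precsim(1-h)e$. This depends only on the equivalence classes of $e$ and $f$. By a \emph{copy} of a projection we mean a projection equivalent to it.

Our aim is to show that any two projections are comparable. We first compare them on small summands, and then glue. The first three lemmas are exhaustion arguments of a standard kind (cf.~\cite[\S\S14, 17--19]{Ber72}). We include their proofs to make it clear that they use only orthogonal additivity.

\begin{lemma}\label{orthogonal}
\begin{enumerate}
\item[]
\item Commuting projections are comparable.
\item Let $g\ne0$, and let $(e_i)_{i\in I}$ be a nonempty maximal orthogonal family of copies of $g$ below a projection $e$. Then there is a central projection $h$ with $hg\ne0$ and $h(e-\bigvee e_i)\precsim hg$.
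\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e,f$ commute. Subtracting $ef$ from both, we may assume that $ef=0$. Choose a maximal pair of orthogonal families of nonzero projections $e_i\le e$ and $f_i\le f$ with $e_i\sim f_i$, and let $e',f'$ be their suprema. By Theorem~\ref{known}(1), $e'\sim f'$, and by (PC), $(e-e')A(f-f')=0$. Let $h$ be a central projection with $h(e-e')=0$ and $(1-h)(f-f')=0$. Then $he\sim hf'\le hf$ and $(1-h)f\sim(1-h)e'\le(1-h)e$.

(2) The projection $r=e-\bigvee e_i$ is orthogonal to a copy of $g$. So by (1), there is a central projection $h$ with $hr\precsim hg$ and $(1-h)g\precsim(1-h)r$. If $hg=0$, then $g\precsim r$, contrary to maximality.
\end{proof}

\begin{lemma}\label{infinite}
There is a central projection $h$ such that $hA$ satisfies \textup{(GC)} and $(1-h)A$ contains no infinite orthogonal family of equivalent nonzero projections.
\end{lemma}

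\begin{proof}
Call a central projection $h$ \emph{large} if it is a sum of orthogonal projections $a_1,a_2,a_3$ with $h-a_j\precsim a_j$ for each $j$. Let $h$ be the supremum of a maximal orthogonal family of nonzero large central projections. The definition involves only comparisons between orthogonal projections, so Theorem~\ref{known}(1) shows that $h$ is large. We have
\[
h=(a_2+a_3)+a_1\precsim a_1+a_3\precsim a_2,
\]
and by symmetry, $h\precsim a_1$. Therefore, any two projections of $hA$ have orthogonal copies, and so are comparable by Lemma~\ref{orthogonal}(1).

Suppose that $(1-h)A$ contains an infinite orthogonal family of copies of $g\ne0$. Extend it to a maximal one $(e_i)_{i\in I}$. By Lemma~\ref{orthogonal}(2), there is a nonzero central projection $k\le1-h$ such that $r=k-\bigvee ke_i\precsim kg$. Partition $I$ into three sets $I_1,I_2,I_3$ of cardinality $|I|$, and set
\[
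b_1=r+\bigvee_{i\in I_1}ke_i,\qquad b_2=\bigvee_{i\in I_2}ke_i,\qquad b_3=\bigvee_{i\in I_3}ke_i .
\]
Each $k-b_j$ is the supremum of an orthogonal family of $|I|$ projections that are subequivalent to $kg$, so $k-b_j\precsim b_j$ by Theorem~\ref{known}(1). Thus, $k$ is large, contrary to the choice of $h$.
\end{proof}

\begin{lemma}\label{three}
There are orthogonal projections $c,p_1,p_2,p_3$ with sum $1$ such that $c$ is central and abelian, $p_1\sim p_2$, and $p_3\precsim p_1+p_2$.
\end{lemma}

\begin{proof}
Choose a maximal family of pairs $a_i\sim b_i$ of nonzero projections such that all the $a_i$ and $b_i$ together are orthogonal. Set $p_1=\bigvee a_i$, $p_2=\bigvee b_i$, and $r=1-p_1-p_2$. By Theorem~\ref{known}(1), $p_1\sim p_2$. By maximality and (PC), $pA(r-p)=0$ for each projection $p\le r$, so $r$ is abelian.

By Lemma~\ref{orthogonal}(1), there are a central projection $h$ and a projection $r_0\le(1-h)r$ with $hr\precsim h(1-r)$ and $r_0\sim(1-h)(1-r)$. Set $p_3=hr+r_0$ and $c=r-p_3$. Then $p_3\precsim1-r=p_1+p_2$. As $r$ is abelian, $c$ is abelian and $cAp_3=0$. In particular, $cAr_0=0$, and hence $cA(1-h)(1-r)=0$. Also, $cAh(1-r)=0$ because $ch=0$. Thus, $cA(1-c)=0$, so $c$ is central.
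\end{proof}

\begin{lemma}\label{local}
Suppose that $A$ is nonzero and contains no infinite orthogonal family of equivalent nonzero projections. Let $e,f$ be projections of $A$.
\begin{enumerate}
\item There is a nonzero central projection $h$ with $he\precsim hf$ or $hf\precsim he$.
\item There are a nonzero central projection $h$ and a unitary $u$ of $hA$ with $ueu^*\le hf$ or $ueu^*\ge hf$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $f\ne0$. If $eAf=0$, take a central projection $h$ with $he=0$ and $hf=f$. Otherwise (PC) gives a projection $g\ne0$ with $g\precsim e$ and $g\precsim f$. If $g$ is not abelian, then by (PC) it dominates two orthogonal equivalent nonzero projections, and we replace $g$ by one of them. So we may assume that $g$ is abelian or $g\precsim1-g$. Two subprojections of $g$ commute in the first case, and have orthogonal copies in the second. In either case they are comparable.

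Apply Lemma~\ref{orthogonal}(2) to $g$ and $e$, and then, in the summand so obtained, to the components of $g$ and $f$. By hypothesis, the maximal families involved are finite. We obtain a nonzero central projection $k$ and orthogonal decompositions
\[
ke=e_1+\cdots+e_m+e',\qquad kf=f_1+\cdots+f_n+f',
\]
where the $e_i$ and $f_j$ are copies of $kg$ and $e',f'\precsim kg$. If $m<n$, then $ke\precsim kf$, and if $m>n$, then $kf\precsim ke$. Suppose that $m=n$. By the previous paragraph, there is a central projection $l$ with $le'\precsim lf'$ and $(1-l)f'\precsim(1-l)e'$. We may then take for $h$ a nonzero one of $kl$ and $k(1-l)$.

(2) We first note that $A$ is finite, since if $t^*t=1\ne tt^*$, then the projections $t^n(1-tt^*)t^{*n}$ are nonzero, orthogonal, and equivalent. By (1) and symmetry, after passing to a nonzero summand we have $w^*w=e$ and $ww^*=f_0\le f$ for some $w$. Applying (1) to $1-e$ and $1-f_0$ and passing to a further nonzero summand, we find $v$ such that $v^*v\le1-e$ and $vv^*\le1-f_0$ are projections, with equality in at least one case. Then $u=w+v$ satisfies $u^*u=1$ or $uu^*=1$. By finiteness, $u$ is unitary, and $ueu^*=f_0\le f$.
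\end{proof}

Theorem~\ref{nonadditive} shows that equivalences given on orthogonal summands cannot be glued in general. The reason for passing to unitaries in Lemma~\ref{local}(2) is that conjugation by a unitary takes every projection to a projection. This is what makes the next proposition work.

\begin{proposition}\label{unitary}
Let $C$ be a Baer $*$-ring and let $B$ be a $*$-subring containing all projections of $C$. Suppose that $1$ is a finite sum of projections $p$, each satisfying $p\precsim1-p$ in $B$. Then $B$ contains all unitaries of $C$.
\end{proposition}

\begin{proof}
Let $u\in C$ be unitary, let $p$ be one of the given projections, and choose $v\in B$ with $v^*v=p$ and $vv^*\le1-p$. The elements $z_1=(1-p)up$ and $z_2=vup$ lie in $(1-p)Cp$. Since $u^*pu$ is a projection, both
\[
z_1^*z_1=p(1-u^*pu)p\qquad\text{and}\qquad z_2^*z_2=p(u^*pu)p
\]
belong to $B$. By Proposition~\ref{consequences}(1), $z_1,z_2\in B$. Therefore, $up=z_1+v^*z_2\in B$. Summing over $p$ yields $u\in B$.
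\end{proof}

\begin{theorem}\label{PCGC}
Each Baer $*$-ring satisfying \textup{(PC)} satisfies \textup{(GC)}.
\end{theorem}

\begin{proof}
A finite product of rings with (GC) has (GC). So by Lemma~\ref{infinite}, we may assume that $A$ contains no infinite orthogonal family of equivalent nonzero projections. Let $c,p_1,p_2,p_3$ be as in Lemma~\ref{three}. By Lemma~\ref{orthogonal}(1), $cA$ satisfies (GC), so we may also assume that $c=0$. Then $1=p_1+p_2+p_3$ with $p_j\precsim1-p_j$ for each $j$.

Let $e,f$ be projections. Choose a maximal orthogonal family of nonzero central projections $h_i$ for which there is a unitary $u_i$ of $h_iA$ with $u_ieu_i^*\le h_if$ or $u_ieu_i^*\ge h_if$. By Lemma~\ref{local}(2), $\bigvee h_i=1$. Therefore, $a\mapsto(h_ia)$ identifies $A$ with a $*$-subring of the Baer $*$-ring $C=\prod h_iA$. This subring contains each projection $(g_i)$ of $C$, as $(g_i)$ is the image of $\bigvee g_i$. By Proposition~\ref{unitary}, the unitary $u=(u_i)$ belongs to $A$.

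Let $h$ be the supremum of those $h_i$ for which $u_ieu_i^*\le h_if$. Computing coordinatewise, we see that $u(he)u^*\le hf$ and $u((1-h)e)u^*\ge(1-h)f$. Thus, $he\precsim hf$ and $(1-h)f\precsim(1-h)e$ in $A$.
\end{proof}

\begin{corollary}\label{PCadd}
Equivalence is additive in each Baer $*$-ring satisfying \textup{(PC)}.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{PCGC} and~\ref{known}(3).
\end{proof}

\section{Left and right projections}

In this section $A$ is a Baer $*$-ring satisfying (P). By the theorem of Maeda and Holland \cite{MH76}, $A$ satisfies (GC), so equivalence in $A$ is additive. This can also be read off from Section~5, since (PC) holds in $A$. Indeed, let $eAf\ne0$. If $ef\ne0$, then $\LP(ef)\sim\RP(ef)$ are nonzero subprojections of $e$ and $f$; and if $ef=0$, then Proposition~\ref{consequences}(3) applies to any nonzero element of $eAf$.

\begin{definition}
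We call a projection $p$ of $A$ \emph{tight} if $\RP(y)\precsim p$ for each $y\in pA$.
\end{definition}

\begin{lemma}\label{tight}
\begin{enumerate}
\item[]
\item Central projections are tight, and a copy of a tight projection is tight.
\item The supremum of an orthogonal family of tight projections is tight.
\item If $p,p',p''$ are orthogonal equivalent projections, then $p$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $p$ is central and $y\in pA$, then $y=yp$, so $\RP(y)\le p$. Next let $p$ be tight, and let $v^*v=q$ and $vv^*=p$. For $y\in qA$, we have $\RP(y)=\RP(vy)\precsim p\sim q$.

(2) Let $p=\bigvee p_i$, where the $p_i$ are orthogonal and tight, and let $y\in pA$. Set $r_i=\RP(p_iy)$. Then $r_i\precsim p_i$ and $\RP(y)=\bigvee r_i$. Well order the index set, and put $s_i=\bigvee_{j<i}r_j$ and $r_i'=(r_i\vee s_i)-s_i$. The $r_i'$ are orthogonal, and by transfinite induction, $\bigvee r_i'=\bigvee r_i$. By (P), $r_i'\precsim r_i\precsim p_i$. Since equivalence is additive, $\RP(y)\precsim p$.

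(3) Let $y\in pA$ and $r=\RP(y)$. By (GC), it suffices to treat the cases $r\precsim1-p$ and $1-p\precsim r$. Choose $v$ such that $v^*v\le1-p$ and $vv^*\le r$ are projections, with $vv^*=r$ in the first case and $v^*v=1-p$ in the second. Then $yv\in pA(1-p)$ and $\RP(yv)=\RP(rv)=v^*v$. By Proposition~\ref{consequences}(3), $v^*v\sim\LP(yv)\le p$. In the first case this gives $r\precsim p$. In the second it gives $1-p\precsim p$, and then
\[
r\le p+(1-p)\precsim p'+p''\le1-p\precsim p .\qedhere
\]
\end{proof}

\begin{theorem}\label{PLR}
If a Baer $*$-ring satisfies \textup{(P)} and has no summand of type $\mathrm{I}_2$, then it satisfies \textup{(LR)}.
\end{theorem}

\begin{proof}
Let $T$ be the set of projections that belong to some triple of orthogonal equivalent projections. Then $T$ is closed under taking subprojections, and its members are tight by Lemma~\ref{tight}(3). Let $h$ be the central projection generating the right annihilator of $\sum_{p\in T}pA$. No nonzero member of $T$ lies in $hA$.

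\begin{claim}\label{claim}
The projection $h$ is abelian.
\end{claim}

\begin{proof}[Proof of Claim]
Apply Lemma~\ref{three} to $hA$ to write $h=c+p_1+p_2+p_3$. If $p_3\ne0$, then $p_3A(p_1+p_2)\ne0$, and so $p_3Ap_1\ne0$ as $p_1\sim p_2$. By (PC), some nonzero projection has a copy below each of $p_1,p_2,p_3$, which is impossible. Thus, $p_3=0$. If $p_1$ is not abelian, then by (PC) it dominates two orthogonal equivalent nonzero projections, and there is a third copy below $p_2$. This is again impossible. Therefore, the central projection $h-c=p_1+p_2$ is a sum of two orthogonal equivalent abelian projections. Since there is no summand of type $\mathrm{I}_2$, we conclude that $h=c$.
\end{proof}

Let $q$ be a nonzero projection. If $q\le h$, then $q$ is central by Claim~\ref{claim}, and so is tight. Otherwise $pAq\ne0$ for some $p\in T$, so by (PC), $q$ dominates a nonzero copy of a member of $T$. In either case $q$ dominates a nonzero tight projection. By Zorn's lemma and Lemma~\ref{tight}(2), each projection of $A$ is tight. In particular, $\RP(x)\precsim\LP(x)$ for each $x\in A$. Applying this to $x^*$ and using Theorem~\ref{known}(2), we obtain $\LP(x)\sim\RP(x)$.
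\end{proof}

\begin{remark}
Handelman \cite{Han78} proved that if a Baer $*$-ring of type $\mathrm{II}_1$ satisfies (LR), then all matrix rings over it are finite Baer $*$-rings satisfying (LR). By Theorem~\ref{PLR}, it is enough to assume (P) in this result.
\end{remark}

\section{Power series rings}

It remains to show that (GC) does not imply (P), and that type $\mathrm{I}_2$ has to be excluded in Theorem~\ref{PLR}. In this section $U$ denotes any Baer $*$-ring that is left self-injective and in which $2$ is invertible.

Let $S=U\langle\!\langle x,y\rangle\!\rangle$ be the ring of formal series $a=\sum_\alpha a_\alpha\alpha$, where $\alpha$ ranges over the words in two noncommuting letters $x,y$, the $a_\alpha$ lie in $U$, and the letters commute with $U$. Applying $*$ to the coefficients and reversing the words defines an involution on $S$. The constant term is a $*$-homomorphism $\varepsilon:S\to U$ that is the identity on $U$. The \emph{order} of a nonzero series is the least length of a word occurring in it. Considering orders shows that an idempotent with constant term $0$ is $0$.

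We prove that $S$ is a Baer $*$-ring. Cancelling the last letter, as we do in the proof, is familiar from Cohn's treatment of free power series over a field \cite[Ch.~2]{Coh06}. For related results on power series in one variable over regular rings, see \cite{Her03}.

\begin{lemma}\label{root}
Let $k\in S$, and suppose that $p=\varepsilon(k)$ is a projection. Then there is $w\in kSp$ with $w^*w=p$ and $\varepsilon(w)=p$.
\end{lemma}

\begin{proof}
Write $pk^*kp=p+t$. Then $t\in pSp$ is self-adjoint and $\varepsilon(t)=0$. The binomial coefficients $\binom{-1/2}{n}$ lie in $\mathbb Z[1/2]$, so $b=p+\sum_{n\ge1}\binom{-1/2}{n}t^n$ is a well-defined self-adjoint element of $pSp$, and $b(p+t)b=p$. Take $w=kb$.
\end{proof}

\begin{theorem}\label{series}
The ring $S$ is a Baer $*$-ring, and $e\sim\varepsilon(e)$ for each projection $e$ of $S$. Consequently, $e\sim f$ in $S$ iff $\varepsilon(e)\sim\varepsilon(f)$ in $U$.
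\end{theorem}

\begin{proof}
Let $T\subseteq S$ and let $I$ be the right annihilator of $T$. We first determine $\varepsilon(I)$. Let $M$ be the left $U$-module with one generator $m_\beta$ for each word $\beta$, subject to the relations
\[
\sum_{\alpha\beta=\gamma}t_\alpha m_\beta=0\qquad(t\in T,\ \gamma\text{ a word}).
\]
Each of these sums is finite, and the elements of $I$ are exactly the series $\sum\varphi(m_\beta)\beta$ with $\varphi\in\operatorname{Hom}_U(M,U)$. Let $m_1$ be the generator belonging to the empty word, and let $J=\{a\in U:am_1=0\}$. For $c\in U$, there is a homomorphism $Um_1\to U$ sending $m_1$ to $c$ iff $Jc=0$. By self-injectivity, each such homomorphism extends to $M$. Therefore, $\varepsilon(I)$ is the right annihilator of $J$ in $U$, so $\varepsilon(I)=pU$ for some projection $p$.

Choose $k\in I$ with $\varepsilon(k)=p$, and let $w$ be as in Lemma~\ref{root}. Then $g=ww^*$ is a projection in $I$ with $\varepsilon(g)=p$. Let $I'$ be the right annihilator of $T\cup\{g\}$. We show that $I'=0$. If not, choose $0\ne v\in I'$ of least order. We have $\varepsilon(v)\in pU$ and $p\varepsilon(v)=\varepsilon(gv)=0$, so $\varepsilon(v)=0$. Thus, $v=v_1x+v_2y$ with $v_1,v_2\in S$. For $t\in T\cup\{g\}$, the equation $tv_1x+tv_2y=0$ forces $tv_1=tv_2=0$, as the words in the two terms end in different letters. So $v_1,v_2\in I'$, and one of them is nonzero and has smaller order than $v$. This contradiction proves that $I'=0$. Since $v-gv\in I'$ for each $v\in I$, we conclude that $I=gS$. Thus, $S$ is a Baer $*$-ring.

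Now let $e$ be a projection, and apply Lemma~\ref{root} with $k=e$. Then $w^*w=\varepsilon(e)$ and $ww^*\le e$. The projection $e-ww^*$ has constant term $0$, so $e=ww^*\sim\varepsilon(e)$. The last assertion follows because $\varepsilon$ is a $*$-homomorphism.
\end{proof}

We apply Theorem~\ref{series} to two kinds of rings. One is $M_n(\mathbb C)$. The other is the algebra $\mathcal U$ of closed densely defined operators affiliated with a von Neumann factor of type $\mathrm{II}_1$. We recall that $\mathcal U$ is a regular self-injective Baer $*$-ring having the same projections and partial isometries as the factor (see \cite[Ch.~8]{Ber72} and \cite{Ber82}).

\begin{corollary}\label{types}
If $U=M_n(\mathbb C)$ or $U=\mathcal U$, then $S$ is a finite Baer $*$-factor satisfying \textup{(GC)}. It is of type $\mathrm{I}_n$ in the first case and of type $\mathrm{II}_1$ in the second.
\end{corollary}

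\begin{proof}
Any two projections $e,f$ of $U$ satisfy $e\precsim f$ or $f\precsim e$, so by Theorem~\ref{series}, the same is true in $S$. If $w^*w=1$, then $\varepsilon(1-ww^*)=0$ as $U$ is finite, so $ww^*=1$. If $h$ is a central projection of $S$, then $\varepsilon(h)$ is $0$ or $1$, and hence so is $h$.

If $U=M_n(\mathbb C)$ and $\varepsilon(e)$ has rank one, then each subprojection of $e$ has constant term $0$ or $\varepsilon(e)$, so $e$ is minimal. In particular, the diagonal matrix units are abelian, and $S$ is of type $\mathrm{I}_n$. If $U=\mathcal U$, then each projection of $U$, and hence of $S$, is a sum of two orthogonal equivalent projections. So $S$ has no nonzero abelian projection.
\end{proof}

\begin{theorem}\label{GCnotP}
Let $U=\mathcal U$ or $U=M_n(\mathbb C)$ with $n\ge3$. Then the finite Baer $*$-factor $S$ satisfies \textup{(GC)} but not \textup{(P)}, and its projection lattice is not modular.
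\end{theorem}

\begin{proof}
The ring $U$ contains three orthogonal equivalent nonzero projections, and so contains nonzero matrix units $e_{ij}=e_{ji}^*$ for $1\le i,j\le3$. Set
\[
p=e_{11}+e_{22},\qquad q=e_{33},\qquad z=e_{31}x+e_{32}y\in qSp .
\]
Comparing first letters, we see that $zv=0$ iff $e_{31}v=e_{32}v=0$, so $\RP(z)=p$. Comparing last letters, we see that $vz=0$ iff $ve_{31}=ve_{32}=0$, so $\LP(z)=q$. If (P) held, then Proposition~\ref{consequences}(3) and Theorem~\ref{series} would give $p\sim q$ in $U$. This is impossible because the trace of $p$ is twice that of $q$.

Next set $g=\LP(p+z)$. For $t=g\wedge p$, Lemma~\ref{graph} gives $zt=zgt=qgt=qt=0$. Therefore, $t=pt=0$. For $s=1-(e_{11}\vee g)$, we have $se_{11}=0$ and $s(p+z)=0$. Multiplying the second equation by $e_{11}$ on the right gives $se_{31}x=0$. So $sq=0$, hence $sz=0$, and hence $sp=0$. Thus, $p\le e_{11}\vee g$. We have shown that $e_{11}\le p$ and
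\[
(e_{11}\vee g)\wedge p=p\ne e_{11}=e_{11}\vee(g\wedge p),
\]
so the modular law fails.
\end{proof}

\begin{theorem}\label{PnotLR}
If $U=M_2(\mathbb C)$, then $S$ is a Baer $*$-factor of type $\mathrm{I}_2$ that satisfies \textup{(P)} but not \textup{(LR)}.
\end{theorem}

\begin{proof}
To verify (P), we show that $\LP(ef)\sim\RP(ef)$ for all projections $e,f$. This is clear if $ef=0$ or if one of $e,f$ is $1$. Otherwise $\varepsilon(e)$ and $\varepsilon(f)$ have rank one. Then $e\sim f$ by Theorem~\ref{series}, and $e,f$ are minimal by the proof of Corollary~\ref{types}. Thus, $\LP(ef)=e\sim f=\RP(ef)$.

On the other hand, let $z=e_{11}x+e_{12}y$. As in the proof of Theorem~\ref{GCnotP}, $\RP(z)=1$ and $\LP(z)=e_{11}$. Since $S$ is finite, these projections are not equivalent.
\end{proof}

\begin{remark}
By Corollary~\ref{PCadd}, equivalence is additive in the rings of Theorems~\ref{GCnotP} and~\ref{PnotLR}. By the same corollary, (PC) fails in the rings of Theorems~\ref{nonadditive} and~\ref{factor}. So the failure of additivity and the failure of the implications $\mathrm{(GC)}\Rightarrow\mathrm{(P)}\Rightarrow\mathrm{(LR)}$ cannot be witnessed by the same ring.
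\end{remark}

\end{document}
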